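\documentclass[10pt, a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\def\ot{\otimes}
\def\ol{\overline}
\def\wh{\widehat}
\def\p{\partial}
\def\T{\mathbb{T}}
\def\B{\mathrm{B}}
\def\Br{\mathrm{Bar}}
\def\Hom{\mathrm{Hom}}
\def\RHom{\mathrm{RHom}}
\def\Ker{\mathrm{Ker}}
\def\id{\mathrm{id}}
\def\op{\mathrm{op}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the Koszul duality between exact Hochschild extensions and deformed Calabi-Yau completions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Han, Liu and Wang proved that an exact Hochschild extension of a finite dimensional complete typical dg algebra is a symmetric $A_\infty$-algebra, and that its Koszul dual is a deformed Calabi-Yau completion and an almost exact Calabi-Yau dg algebra. We give a short self-contained proof of this theorem over any field. More precisely, we correct the trace form of the trivial extension by one term of lower weight, and obtain a self-duality of the small bimodule resolution of the Koszul dual. Both the symmetry and the Calabi-Yau property are read off from this isomorphism. The theorems of Keller and Yeung on Calabi-Yau completions are not used.
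\end{abstract}

\tableofcontents

\section{Introduction}

We work over an arbitrary field $k$ and fix a finite product $K=k^t$ of copies of $k$.

The trivial extension $A\ltimes A^\vee$ of a finite dimensional algebra is the basic example of a symmetric algebra. When its product is twisted by a Hochschild 2-cocycle, symmetry may be lost. Sufficient conditions for it to survive are due to Ohnuki, Takeda and Yamagata \cite{OTY99} and to Itagaki \cite{Ita19}. For ordinary algebras, Han has since found necessary and sufficient ones \cite{Han20}.

Among homologically smooth dg algebras, the corresponding roles are played by Ginzburg's Calabi-Yau algebras \cite{Gin06} and Keller's Calabi-Yau completions \cite{Kel11,Kel18}. A completion can be deformed by a Hochschild homology class, and again the defining property may be lost. Yeung showed that it survives when the class lifts to negative cyclic homology \cite{Yeu16}; see also \cite{KM21} for a construction in the language of stable $\infty$-categories.

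Koszul duality links the two subjects. Keller noted in \cite{Kel11} that his completion corresponds to Segal's cyclic completion \cite{Seg08}, and general correspondences between symmetric and Calabi-Yau objects are established in \cite{VdB15,HR24,BCL25}. Han, Liu and Wang matched the two kinds of deformation. Their main result \cite[Theorem 7]{HLW19}, which includes \cite[Theorem 2]{HLW19}, reads as follows.

\begin{maintheorem}
Suppose that the augmented dg $K$-algebra $A$ is finite dimensional, complete and typical, that $n$ is an integer with $A_{2-n}=0$, and that $\alpha$ is a cocycle representing an exact class in $H^2(A,A^\vee[-n])$.

{\rm (1)} The $A_\infty$-algebra $\T_n(A,\alpha)$ is $n$-symmetric.

{\rm (2)} The class $[\alpha^\dag]\in HH_{n-2}(A^\dag)$ is almost exact.

{\rm (3)} There is an isomorphism of dg algebras $\T_n(A,\alpha)^\dag\cong\Pi_n(A^\dag,\alpha^\dag)$, and this dg algebra is almost exact $n$-Calabi-Yau.
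\end{maintheorem}

The proof in \cite{HLW19} treats the three assertions by separate means. For (1), Connes' operator is lifted to the two-sided bar complex of an $A_\infty$-algebra, and a bimodule morphism is assembled from the lift. Assertion (2) rests on the comparison theorem \cite[Theorem 8]{HLW18}. The Calabi-Yau property in (3) is imported from \cite{Yeu16}. The difficult point there is the non-degeneracy of a class defined through Connes' operator, which Yeung handles with a dedicated model of the negative cyclic complex. The duality theorem of Holstein and Rivera \cite{HR24} can transfer Calabi-Yau structures from one side to the other, but it goes through coderived categories, and the structure must still be constructed on one side.

In this paper we obtain (1) and the Calabi-Yau property from a single argument. Put $\T=\T_n(A,\alpha)$ and $\Pi=\T^\dag$. Firstly, transposing the diagonal bimodule of $\T$ gives a small resolution $\mu:P\to\Pi$. For $A$ in place of $\T$, the commutator quotient of this resolution is the dual of the Hochschild complex of $A$, and (2) follows (Proposition \ref{prop}). Secondly, for $\alpha=0$ the trace form of the trivial extension is a non-degenerate cycle in $P\ot_{\Pi^e}P$. This recovers \cite[Theorem 6]{HLW19} (Theorem \ref{thm-trivial}). Thirdly, we give $A$ weight zero and $A^\vee[-n]$ weight one. The trace form has weight one, so for general $\alpha$ its boundary has weight zero. Exactness of $[\alpha]$ allows us to cancel this boundary by a correction of weight zero, and such a correction cannot destroy non-degeneracy. We get
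$$P^![n]\xrightarrow{\ \cong\ }P\xrightarrow{\ \mu\ }\Pi,$$
where $P^!$ is the bimodule dual. The transpose of the first arrow is the symmetry of $\T$, and the composite is the Calabi-Yau isomorphism of $\Pi$ (Theorem \ref{thm-main}). Neither the boundary nor the correction has to be computed, and Connes' operator is never lifted to $P\ot_{\Pi^e}P$. Sections 2 and 3 consist almost entirely of definitions, and beyond these we use only elementary facts about bar and semi-projective resolutions.

Several ingredients are borrowed. The small mixed complex of Section 4 is the $X$-complex of Cuntz and Quillen \cite{CQ95}. Its comparison with the Hochschild complex is well known (see \cite[3.1]{Lod98}, \cite[Proposition 7.2.1]{VdB15} and \cite{HLW18}), and we include the few lines of proof. Applying Connes' operator to a Casimir element is the construction of \cite{Yeu16,Kel18}, and the same element appears as a cochain in the proof of \cite[Theorem 2]{HLW19}. That proof also lifts a correction term along a surjective quasi-isomorphism and, like Yeung's, ends with a triangularity argument. Passing from graded Calabi-Yau algebras to filtered deformations is familiar from \cite{BT07}. The simplification here consists in starting from the trace form, replacing the chain-level computations by a count of weights, and drawing both conclusions from one isomorphism.

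We write $\ot$ for $\ot_K$ and $(-)^\vee$ for the graded $k$-dual. Degrees are homological, the suspension $s=[1]$ raises them by one, and the Koszul sign rule is in force. A homogeneous map is \emph{closed} if its graded commutator with the differentials vanishes.

\section{Preliminaries}

This section collects the definitions we need, with the sign conventions of \cite{HLW18,HLW19}.

\subsection{Augmented dg $K$-algebras}

\noindent{\bf Duals and cyclic words.}
Let $e_1,\dots,e_t$ be the primitive idempotents of $K$. The dual of a graded $K$-bimodule $U$ is a $K$-bimodule with $e_jU^\vee e_i=(e_iUe_j)^\vee$. The transpose of a homogeneous map $g$ is $g^\vee(f)=(-1)^{|g||f|}fg$, so that $(gh)^\vee=(-1)^{|g||h|}h^\vee g^\vee$. The dual of a complex has differential $-d^\vee$. For finite dimensional $U$ and $W$ we identify $W^\vee\ot U^\vee$ with $(U\ot W)^\vee$ by $(g\ot f)(x\ot y)=f(x)g(y)$, where $x\in Ue_j$ and $y\in e_jW$. Put $U_K=U/[K,U]$. The factors of $(U_1\ot\cdots\ot U_p)_K$ can be rotated, with the Koszul sign, and we call its pure tensors \emph{cyclic words}.

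\bigskip

\noindent{\bf Bar construction.}
An \emph{augmented dg $K$-algebra} is a dg algebra $A=K\oplus\ol A$ in which $K$ is a dg subalgebra and $\ol A$ is a dg ideal. We write $\bar a$ for the component of $a$ in $\ol A$. A finite dimensional $A$ is \emph{complete} if $\ol A$ is nilpotent. It is \emph{typical} if $\ol A$ is concentrated in degrees $\ge0$ or in degrees $\le-2$.

The bar construction is the tensor coalgebra $\B A=\bigoplus_{p\ge0}(s\ol A)^{\ot p}$, spanned by words $[a_1|\cdots|a_p]$. Its differential is the coderivation with components $[a]\mapsto-[da]$ and $[a|a']\mapsto(-1)^{|a|}[aa']$. The bar resolution $\Br(A)=A\ot\B A\ot A$ is a semi-projective resolution of the bimodule $A$. Its differential sends a generator $w=[a_1|\cdots|a_p]$, $p\geq 1$, to
\begin{equation}\label{eq-bar}
d_{\B A}w-a_1[a_2|\cdots|a_p]+(-1)^{|w|-|a_p|-1}[a_1|\cdots|a_{p-1}]a_p .
\end{equation}

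\bigskip

\noindent{\bf Bimodule duals.}
Let $S$ be an augmented dg $K$-algebra and $S^e=S^\op\ot_kS$. For dg bimodules $L,N$ put $L_\natural=L/[S,L]$, so that $L\ot_{S^e}N=(L\ot_SN)_\natural$. Suppose that $L=S\ot U\ot S$ as a graded bimodule, with $\dim U<\infty$. Then $L^!=\Hom_{S^e}(L,S^e)$ is $S\ot U^\vee\ot S$ as a graded bimodule. Dual bases of $U$ and $U^\vee$ define the \emph{Casimir element} $\gamma=\sum_ix_i\ot x_i^\vee\in L\ot_{S^e}L^!$. It is a cycle, and
$$\Hom_{S^e}(L^!,N)\longrightarrow L\ot_{S^e}N,\qquad g\longmapsto(1\ot g)\gamma,$$
is an isomorphism of complexes, natural in $N$. We denote its inverse by $y\mapsto y^\sharp$. The differential of $L^!$ is the only one for which $\gamma$ is a cycle, since two such differentials differ by a bimodule map $g$ with $(1\ot g)\gamma=0$.

Call $L$ \emph{finitely cellular} if it has a finite filtration by dg sub-bimodules whose subquotients are tensor products of complexes $S\ot U\ot S$ with $\dim U<\infty$. As $K^e$ is semisimple, $L$ is then perfect and semi-projective (that is, cofibrant), and $L^!$ is finitely cellular too.

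\subsection{Augmented $A_\infty$-algebras}

\noindent{\bf Algebras and bimodules.}
An \emph{augmented $A_\infty$-algebra} is a graded $K$-bimodule $\Lambda=K\oplus\ol\Lambda$ with a square-zero coderivation $d$ of degree $-1$ on $\B\Lambda=\bigoplus_{p\ge0}(s\ol\Lambda)^{\ot p}$ that vanishes on $K$. An \emph{$A_\infty$-bimodule} is a graded $K$-bimodule $M$ with a differential $d$ making $\wh M=\B\Lambda\ot M\ot\B\Lambda$ a dg bicomodule. Morphisms of $A_\infty$-bimodules are morphisms of these dg bicomodules. The differentials are determined by their components $\bar d:\B\Lambda\to s\ol\Lambda$ and $\bar d:\wh M\to M$, the \emph{operations}. We call $\Lambda$ or $M$ \emph{finite} if it is finite dimensional and $\bar d$ vanishes on all sufficiently long words. For a dg bimodule over a dg algebra, the operations are
\begin{equation}\label{eq-dg}
\bar d(m)=dm,\qquad \bar d([a]\ot m)=am,\qquad \bar d(m\ot[a])=-(-1)^{|m|}ma .
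\end{equation}
The shift $M[1]$ is defined by requiring $1\ot s\ot1:\wh M\to\wh{M[1]}$ to be closed.

\bigskip

\noindent{\bf The diagonal bimodule.}
Define $\sigma:\wh\Lambda\to\B\Lambda$ by $\sigma(w\ot x\ot w')=(-1)^{|w|}w[\bar x]w'$. The operations of the bimodule $\Lambda$ take values in $\ol\Lambda$. On words with middle letter in $\ol\Lambda$ they are those of the algebra, in the sense that $s\bar d=-\bar d\sigma$. The only others are the unit laws $\bar d([x]\ot1)=x=-\bar d(1\ot[x])$. Writing $\varepsilon$ for the projections onto $K$, we have
\begin{equation}\label{eq-sigma}
d\sigma+\sigma d=\id\ot\varepsilon\ot\varepsilon-\varepsilon\ot\varepsilon\ot\id .
\end{equation}
Indeed, both sides vanish when the middle letter lies in $\ol\Lambda$. On $w\ot1\ot w'$, the first unit law contributes $ww'$ unless $w$ is empty, and the second contributes $-ww'$ unless $w'$ is empty.

We call $\Lambda$ \emph{nilpotent} if it has a finite descending filtration by sub-bimodules, ending in zero, such that every operation involving a letter of $\B\Lambda$ maps each term into the next.

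\bigskip

\noindent{\bf Dual bimodules.}
For $A_\infty$-bimodules $M$ and $N$, consider the complexes of cyclic words
$$C(M)=(M\ot\B\Lambda)_K,\qquad C(M,N)=(M\ot\B\Lambda\ot N\ot\B\Lambda)_K .$$
The differential is the sum of all ways of applying one operation of $\Lambda$, $M$ or $N$ to cyclically consecutive letters. We regard a bilinear form $(M\ot N)_K\to k$ as a functional on $C(M,N)$ that vanishes on longer words. The \emph{dual bimodule} $M^\vee$ carries the unique operations for which the evaluation form is closed on $C(M^\vee,M)$.

For dg bimodules over a dg algebra $A$, formula \eqref{eq-dg} shows that a form is closed if and only if it induces a closed functional on $M\ot_{A^e}N$. In particular $M^\vee$ is then the usual dual dg bimodule.

\begin{definition}
An augmented $A_\infty$-algebra $\Lambda$ is \emph{$n$-symmetric} if the $A_\infty$-bimodules $\Lambda$ and $\Lambda^\vee[-n]$ are isomorphic.
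\end{definition}

\section{Hochschild extensions}

Here we recall the exactness conditions and the extensions that occur in the Main Theorem. Let $A$ be an augmented dg $K$-algebra.

\subsection{Hochschild and cyclic homology}

\noindent{\bf Hochschild complexes.}
The Hochschild chain complex is $C_\bullet(A)=\Br(A)_\natural$, with differential $b$ and homology $HH_\bullet(A)$. By \eqref{eq-bar} and \eqref{eq-dg} it is the complex $C(A)$ above. \emph{Connes' operator} sums the rotations of a word. Explicitly, $B(a\ot w)=1\ot\sigma\iota(a\ot w)$, where
\begin{equation}\label{eq-iota}
\iota:C(A)\to\wh A,\qquad \iota(a\ot w)=\sum_{w=w'w''}(-1)^{|w''|(|a|+|w'|)}\,w''\ot a\ot w' .
\end{equation}
It makes $C_\bullet(A)$ a mixed complex: $B^2=0=bB+Bb$.

The Hochschild cochain complex of a dg bimodule $M$ is $\Hom_{A^e}(\Br(A),M)=\Hom_{K^e}(\B A,M)$, and $H^2(A,M)$ is its homology in degree $-2$. For $M=A^\vee$ it is $C_\bullet(A)^\vee$ by adjunction: a cochain $\beta$ corresponds to the functional with value $\beta(w)(a)$ on the cyclic word $w\ot a$. Thus $\alpha\mapsto s^n\alpha$ identifies $H^2(A,A^\vee[-n])$ with $HH_{2-n}(A)^\vee$.

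\bigskip

\noindent{\bf Exact and almost exact classes.}
Let $u$ have degree $-2$. Cyclic homology $HC_\bullet(A)$ is the homology of $\bigoplus_{i\ge0}C_\bullet(A)u^{-i}$ under $b+uB$, where positive powers of $u$ are set to zero. Negative cyclic homology is the homology of $(C_\bullet(A)[[u]],b+uB)$.

\begin{definition}
A cycle in a mixed complex $(X,b,B)$ is \emph{almost exact} if it is the constant term of a cycle of $(X[[u]],b+uB)$. A class in $HH_m(A)$ is \emph{exact} if it is in the image of Connes' map $HC_{m-1}(A)\to HH_m(A)$. A class in $HH_m(A)^\vee$ is \emph{exact} if it is in the image of $HC_m(A)^\vee\to HH_m(A)^\vee$.
\end{definition}

Almost exactness depends only on the homology class, as $bx$ is the constant term of $(b+uB)x$. In $HH_\bullet(A)$ it means that the class comes from negative cyclic homology. If $x$ is a Hochschild cycle, then $[Bx]$ is exact.

A homogeneous functional on the cyclic complex is a sequence $c_0,c_1,\dots$ in $C_\bullet(A)^\vee$. It is closed if and only if $b^\vee c_0=0$ and $b^\vee c_{i+1}+B^\vee c_i=0$ for all $i\ge 0$. Replacing $c_i$ by $(-1)^ic_i$, we see that a class in $HH_\bullet(A)^\vee$ is exact if and only if it is almost exact in the mixed complex
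\begin{equation}\label{eq-dualmixed}
(C_\bullet(A)^\vee,\,-b^\vee,\,B^\vee).
\end{equation}

\subsection{Hochschild extensions}

Let $A$ be finite dimensional and $M=A^\vee[-n]$. The \emph{trivial extension} $\T_n(A)$ is the dg algebra $A\oplus M$ with $M^2=0$ and augmentation ideal $\ol A\oplus M$. Denote its bar differential by $d_0$.

Assume that $A_{2-n}=0$, and let $\alpha:\B A\to M$ be a cocycle of degree $-2$. It vanishes on $K$ because $M_{-2}=0$. Let $d_1$ be the coderivation whose operation is $-s\alpha$ on $\B A$ and zero on words with a letter in $sM$. Then $d_1^2=0$. The operation of $d_0d_1+d_1d_0$ is zero on words with a letter in $sM$, and on $\B A$ it is the suspension of the Hochschild coboundary of $\alpha$. Hence $(d_0+d_1)^2=0$. The resulting augmented $A_\infty$-algebra is the \emph{Hochschild extension} $\T_n(A,\alpha)$.

\begin{lemma}\label{lem-nilp}
If $A$ is complete, then $A$, $\T_n(A)$ and $\T_n(A,\alpha)$ are nilpotent. If $A$ is typical, then $\B A$ is finite dimensional in each degree and $\T_n(A,\alpha)$ is finite.
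\end{lemma}

\begin{proof}
Filter $A$ by the powers $\ol A^j$, where $\ol A^0=A$. Filter the extensions first by the subspaces $\ol A^j\oplus M$, and then by the subspaces $\sum_{p+q=j}\ol A^pM\ol A^q$. These filtrations are as required, because the operations coming from $\alpha$ take values in $M$ and vanish when an argument lies in $M$.

If $A$ is typical, the degrees in $s\ol A$ are all positive or all negative. So only finitely many word lengths occur in each degree of $\B A$. Since $M$ is bounded, $\alpha$ vanishes on long words.
\end{proof}

\section{Koszul duality}

In this section we transpose the preceding definitions. This produces a small resolution of the Koszul dual, and a small mixed complex that computes its Hochschild and negative cyclic homology. We fix a finite augmented $A_\infty$-algebra $\Lambda$.

\subsection{Bimodules and Koszul duality}

For a complex of words $Z$, let $Z^\circ\subseteq Z^\vee$ consist of the functionals that vanish on all sufficiently long words. It is a subcomplex when the algebra and bimodules involved are finite, and we write $\p=-d^\vee$ for its differential. The \emph{Koszul dual} of $\Lambda$ is the cobar construction of $\Lambda^\vee$, that is, the augmented dg $K$-algebra
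$$S=\Lambda^\dag=(\B\Lambda)^\circ=T_K(V),\qquad V=(s\ol\Lambda)^\vee .$$
A finite $A_\infty$-bimodule $M$ gives the dg $S$-bimodule $F(M)=\wh M^\circ=S\ot M^\vee\ot S$.

\begin{lemma}\label{lem-dict}
Let $M$ and $N$ be finite $A_\infty$-bimodules.

{\rm (1)} If $F(M)\cong F(N)$ as dg bimodules, then $M\cong N$.

{\rm (2)} $F(M)_\natural=C(M)^\circ$ and $F(N)\ot_{S^e}F(M)=C(M,N)^\circ$.

{\rm (3)} $F(M[1])\cong F(M)[-1]$ and $F(M^\vee)=F(M)^!$.
\end{lemma}

\begin{proof}
(1) The restriction of a morphism $g:F(N)\to F(M)$ to $N^\vee$ is the transpose of a map $\wh M\to N$ that vanishes on long words. Extend the latter to a graded bicomodule map $f:\wh M\to\wh N$. Then $g=f^\vee$, because transposition turns deconcatenation into concatenation. The functionals in $F(M)$ and $F(N)$ separate the elements of $\wh M$ and $\wh N$. Hence $f$ commutes with the differentials, and an inverse of $g$ yields an inverse of $f$.

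(2) In each equality the two sides are spanned by the same cyclic words. On both sides the differential is given by the Leibniz rule, replacing one letter at a time by its image under $-\bar d^\vee$.

(3) The first isomorphism is the transpose of $1\ot s\ot1$. Under (2), the evaluation form on $C(M^\vee,M)$ is the Casimir element of $F(M)\ot_{S^e}F(M^\vee)$. This element is therefore a cycle, so the differential of $F(M^\vee)$ is that of $F(M)^!$.
\end{proof}

\noindent{\bf The small resolution.}
Put $P=F(\Lambda)$. Let $E=\sum_ie_i^\vee\in K^\vee\subseteq\Lambda^\vee$, and let $\delta=\sigma^\vee:S\to P$. The map $\delta$ identifies $V$ with $\ol\Lambda^\vee$. On a longer word it applies this identification to each letter in turn, so it is a derivation of degree one. The graded bimodule $P$ is free on the $K$-bimodule $KE\oplus\delta V$. Since the operations of $\Lambda$ take values in $\ol\Lambda$, and by transposing \eqref{eq-sigma}, we get
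\begin{equation}\label{eq-P}
\p E=0,\qquad \p\delta x+\delta\p x=Ex-xE\qquad(x\in S).
\end{equation}
Let $\mu:P\to S$ be the bimodule map with $\mu(E)=1$ and $\mu\delta=0$.

\begin{lemma}\label{lem-res}
The map $\mu$ is a surjective quasi-isomorphism. If $\Lambda$ is nilpotent, then $P$ is finitely cellular.
\end{lemma}

\begin{proof}
By \eqref{eq-P}, $P$ is the cone of the bimodule map $S\ot V\ot S\to S\ot S$ given by $v\mapsto1\ot v-v\ot1$. Since $S$ is a tensor algebra, this map is injective and its image is the kernel of multiplication. For the second claim, apply $F$ to the filtration of $\Lambda$. A subquotient $U$ has no operation except its differential, so $F(U)$ is the tensor product of complexes $S\ot U^\vee\ot S$.
\end{proof}

\subsection{Cyclic homology and Koszul duality}

Put $X(S)=P\ot_{S^e}S=P_\natural$. As a graded space it is $(ES)_K\oplus(\delta V\ot S)_K$. Define an operator on it by
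$$B(Ex)=\delta x,\qquad B((\delta v)x)=0\qquad(x\in S,\ v\in V).$$

\begin{lemma}\label{lem-X}
Let $\Lambda$ be nilpotent. Then $(X(S),\p,B)$ is a mixed complex, and a comparison of resolutions induces a surjective quasi-isomorphism of mixed complexes $C_\bullet(S)\to X(S)$. A class is almost exact in $C_\bullet(S)$ if and only if it is so in $X(S)$.
\end{lemma}

\begin{proof}
Define a surjective bimodule map $\rho:\Br(S)\to P$ by $[\,]\mapsto E$, $[x]\mapsto\delta x$, and zero on longer words. By \eqref{eq-bar}, the condition that $\rho$ be a chain map is \eqref{eq-P} on words of length at most one, and the Leibniz rule for $\delta$ on words of length two. It is vacuous on longer words. So $\rho$ is a morphism of semi-projective resolutions of $S$, and $\rho_\natural$ is a quasi-isomorphism. Both $\rho_\natural B$ and $B\rho_\natural$ send $x\ot[\,]$ to $\delta x$ and vanish on all longer chains. Thus $X(S)$ is a quotient mixed complex of $C_\bullet(S)$.

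The kernel $N$ of $\rho_\natural$ is acyclic. Solving for one power of $u$ at a time shows that $N[[u]]$ is acyclic under $b+uB$. So $C_\bullet(S)[[u]]\to X(S)[[u]]$ is a quasi-isomorphism as well.
\end{proof}

Now let $A$ be a finite dimensional complete typical dg $K$-algebra. By Lemmas \ref{lem-nilp} and \ref{lem-dict}(2),
$$X(A^\dag)=C_\bullet(A)^\circ=C_\bullet(A)^\vee .$$
Together with Lemma \ref{lem-X}, this gives the isomorphism $HH_\bullet(A)^\vee\cong HH_{-\bullet}(A^\dag)$.

\begin{definition}
The \emph{Koszul dual} of a cocycle $\alpha:\B A\to A^\vee[-n]$ of degree $-2$ is the cycle $\alpha^\dag\in X(A^\dag)$ of degree $n-2$ corresponding to $s^n\alpha\in C_\bullet(A)^\vee$.
\end{definition}

For a basis $(x_i)$ of $A^\vee$ we have $\alpha^\dag=\sum_ix_i\ot(x_i^\vee\circ s^n\alpha)=(1\ot(s^n\alpha)^\vee)\gamma$. In other words,
\begin{equation}\label{eq-sharp}
(\alpha^\dag)^\sharp=(s^n\alpha)^\vee\quad\text{on the generators }A^{\vee\vee}\text{ of }F(A)^! .
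\end{equation}
This is also how $\alpha^\dag$ is represented in the proof of \cite[Theorem 7]{HLW19}.

\begin{proposition}\label{prop}
The class $[\alpha]$ is exact if and only if $[\alpha^\dag]\in HH_{n-2}(A^\dag)$ is almost exact.
\end{proposition}

\begin{proof}
The transpose of the map $\iota$ in \eqref{eq-iota} is the projection $F(A)\to F(A)_\natural$. Connes' operator on $C_\bullet(A)$ is $y\mapsto1\ot\sigma\iota(y)$. So $B^\vee$ kills the functionals $(\delta v)x$ and sends $Ex$ to $\iota^\vee\sigma^\vee x$, which is the class of $\delta x$. Hence $X(A^\dag)$ is the mixed complex \eqref{eq-dualmixed}, and Lemma \ref{lem-X} applies.
\end{proof}

\section{Deformed Calabi-Yau completions}

We first treat the trivial extension, where everything can be written down. The Main Theorem then follows by a perturbation in weight zero.

\subsection{Calabi-Yau dg algebras}

A dg algebra $S$ is \emph{homologically smooth} if it is perfect as a bimodule. In this case the classes in $HH_n(S)$ correspond to the morphisms $\RHom_{S^e}(S,S^e)[n]\to S$ in the derived category of bimodules. If $P$ is a finitely cellular resolution of $S$, the correspondence sends a cycle $\phi\in P\ot_{S^e}S$ to $\phi^\sharp$.

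\begin{definition}[\cite{Gin06,VdB15,HLW19}]
A homologically smooth $S$ is \emph{$n$-Calabi-Yau} if some class in $HH_n(S)$ corresponds to an isomorphism. It is \emph{exact} or \emph{almost exact} $n$-Calabi-Yau if such a class can be chosen exact or almost exact, respectively.
\end{definition}

From now on $A$ is a finite dimensional complete dg $K$-algebra, and
$$R=A^\dag,\qquad Q=F(A),\qquad\theta=Q^![n-1],\qquad M=A^\vee[-n].$$
By Lemmas \ref{lem-nilp} and \ref{lem-res}, $R$ is homologically smooth and $Q^!$ is a cofibrant model of $\RHom_{R^e}(R,R^e)$. As in \cite{HLW19}, we form Keller's completions with this model.

\begin{definition}[\cite{Kel11}]
The \emph{Calabi-Yau completion} $\Pi_n(R)$ is the tensor dg algebra $T_R(\theta)$. Let $c\in X(R)$ be a cycle of degree $n-2$. The \emph{deformed Calabi-Yau completion} $\Pi_n(R,c)$ is obtained by adding to the differential of $T_R(\theta)$ the derivation that vanishes on $R$ and equals $c^\sharp s^{1-n}:\theta\to R$ on $\theta$.
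\end{definition}

\subsection{Trivial extensions and Calabi-Yau completions}

\noindent{\bf Weights.}
Let $\T=\T_n(A)$ and $\Pi=\T^\dag$. Let $P$ be the small resolution of $\Pi$, and put $Y=P\ot_{\Pi^e}P$. Define the \emph{weight} of a word to be the number of its letters that come from $M$ or from its dual. Then $\Pi$, $P$, $X(\Pi)$ and $Y$ are graded by non-negative weights. Their parts of weight zero are $R$, $Q$, $X(R)$ and $Q\ot_{R^e}Q$.

Since $M^2=0$, the differentials preserve weight. The part of weight one of $\B\T$ is $\wh{M[1]}$, formed over $A$. Hence $\Pi=T_R(F(M[1]))$. By Lemma \ref{lem-dict}(3), the transpose of $s^{1-n}:A^\vee\to M[1]$ is a closed bijection $F(M[1])\to Q^!$ of degree $1-n$. We identify $F(M[1])$ with $\theta$ so that this bijection becomes $s^{1-n}:\theta\to Q^!$. Thus
\begin{equation}\label{eq-Pi}
\T_n(A)^\dag=\Pi_n(R).
\end{equation}

\bigskip

\noindent{\bf The trace form.}
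Define $\tau\in\T^\vee$ by $\tau(a,s^{-n}f)=f(1)$. It is a closed graded trace of degree $n$, and we regard it as an element of $X(\Pi)=C(\T)^\circ$. The form $(x,y)\mapsto\tau(xy)$ pairs $A$ and $M$ perfectly, and vanishes on $A\times A$ and on $M\times M$. We regard it as an element $\psi_0$ of $Y=C(\T,\T)^\circ$. Finally, let $\lambda\in X(\Pi)=P\ot_{\Pi^e}\Pi$ be the image of the shifted Casimir element
$$(1\ot s^{n-1})\gamma\in Q\ot_{R^e}\theta .$$

\begin{lemma}\label{lem-trivial}
The elements $\lambda$ and $\psi_0$ are cycles of weight one. They satisfy $B\lambda=\tau=(1\ot\mu)\psi_0$, and the map $\psi_0^\sharp:P^!\to P$ is bijective.
\end{lemma}

\begin{proof}
The weights are clear. The element $\lambda$ is a cycle because $\gamma$ is. The element $\psi_0$ is a cycle because $\tau(xy)$ defines a closed functional on $\T\ot_{\T^e}\T$.

Compute $\gamma$ with a basis adapted to $A^\vee=K^\vee\oplus\ol A^\vee$. The terms coming from $\ol A^\vee$ are killed by $B$. The remaining terms of $\lambda$ add up to $Ez$, where $z\in(sM)^\vee$ is the element for which $(s^{1-n})^\vee z\in A^{\vee\vee}$ is evaluation at $1$. Explicitly, $z(s^{1-n}f)=(-1)^{n-1}f(1)$. Hence $B\lambda=\delta z=(-1)^{n-1}z\sigma=\tau$.

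Applying $1\ot\mu$ to a form sets one of its arguments equal to $1$, so $(1\ot\mu)\psi_0=\tau$. Since the form is non-degenerate, $\psi_0^\sharp$ restricts to a bijection $\T^{\vee\vee}\to\T^\vee$ between the generators of $P^!$ and those of $P$.
\end{proof}

\begin{theorem}[{\cite[Theorem 6]{HLW19}}]\label{thm-trivial}
Suppose that $A$ is finite dimensional and complete. Then $\T_n(A)$ is $n$-symmetric, $A^\dag$ is homologically smooth, and $\T_n(A)^\dag\cong\Pi_n(A^\dag)$ is exact $n$-Calabi-Yau.
\end{theorem}

\begin{proof}
The trace form gives an isomorphism of dg bimodules $\T\cong\T^\vee[-n]$. Both $R$ and $\Pi$ are homologically smooth by Lemmas \ref{lem-nilp} and \ref{lem-res}, and the isomorphism of dg algebras is \eqref{eq-Pi}. By Lemmas \ref{lem-X} and \ref{lem-trivial}, the class $[\tau]=[B\lambda]$ is exact, and $\tau^\sharp=\mu\psi_0^\sharp$ is a quasi-isomorphism.
\end{proof}

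\subsection{Exact Hochschild extensions and deformed Calabi-Yau completions}

We can now prove the Main Theorem.

\begin{theorem}[{\cite[Theorem 7]{HLW19}}]\label{thm-main}
Suppose that $A$ is finite dimensional, complete and typical, that $A_{2-n}=0$, and that $[\alpha]\in H^2(A,A^\vee[-n])$ is exact. Then $\T_n(A,\alpha)$ is $n$-symmetric, $[\alpha^\dag]$ is almost exact, and $\T_n(A,\alpha)^\dag\cong\Pi_n(A^\dag,\alpha^\dag)$ is almost exact $n$-Calabi-Yau.
\end{theorem}

\begin{proof}
Put $c=\alpha^\dag$. It is almost exact by Proposition \ref{prop}, so there is a cycle
$$\eta=c+\eta_1u+\eta_2u^2+\cdots\ \in X(R)[[u]]$$
of degree $n-2$. We now let $\T=\T_n(A,\alpha)$, which is finite and nilpotent by Lemma \ref{lem-nilp}, and form $\Pi$, $P$, $X(\Pi)$ and $Y$ for this $\T$. The underlying graded spaces and the maps $\mu$ and $B$ are the same as for the trivial extension. Each differential becomes $\p=\p_0+\p_1$, where $\p_0$ is the old differential and $\p_1$, which comes from $\alpha$, lowers weight by one.

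\medskip

\emph{Step 1: the isomorphism of dg algebras.} On $\Pi$, the derivation $\p_1=-d_1^\vee$ vanishes on $R$. On the generators $(sM)^\vee$ of $\theta$, formula \eqref{eq-sharp} gives
$$\p_1=(s\alpha)^\vee=(s^n\alpha)^\vee(s^{1-n})^\vee=c^\sharp s^{1-n}.$$
No sign appears because $(n-2)(1-n)$ is even. Together with \eqref{eq-Pi}, this says that $\Pi=\Pi_n(R,c)$.

\medskip

\emph{Step 2: an almost exact cycle.} By Lemma \ref{lem-trivial} and Step 1, we have $\p\lambda=\p_1\lambda=(1\ot c^\sharp)\gamma=c$. So $c+\tau u=(\p+uB)\lambda$ is a cycle of $X(\Pi)[[u]]$. Subtracting $\eta$ and dividing by $u$, we obtain the cycle $(\tau-\eta_1)-\eta_2u-\cdots$. Hence
$$\phi=\tau-\eta_1$$
is an almost exact cycle of degree $n$ in $X(\Pi)$.

\medskip

\emph{Step 3: correcting the trace form.} In weight zero, the chain map $1\ot\mu:Y\to X(\Pi)$ is the map $Q\ot_{R^e}Q\to Q\ot_{R^e}R$. By Lemma \ref{lem-res} it is surjective, and its kernel $N=Q\ot_{R^e}\Ker(Q\to R)$ is acyclic. Choose $h'\in Q\ot_{R^e}Q$ of degree $n$ with $(1\ot\mu)h'=-\eta_1$. The cycle
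$$\p(\psi_0+h')=\p_1\psi_0+\p h'$$
has weight zero, and its image under $1\ot\mu$ is $\p\phi=0$. It therefore lies in $N$ and equals $\p h''$ for some $h''\in N$ of degree $n$. Put $h=h'-h''$ and $\psi=\psi_0+h$. Then $h$ has weight zero, and
$$\p\psi=0,\qquad(1\ot\mu)\psi=\phi .$$

Give dual generators opposite weights. Then $P^!$ has weights $\ge-1$, and $y^\sharp$ has the same weight as $y$. The map $\psi_0^\sharp$ is bijective of weight one, while $h^\sharp$ has weight zero. So $\nu=(\psi_0^\sharp)^{-1}h^\sharp$ lowers weight on $P^!$ and is locally nilpotent. The closed map $\psi^\sharp=\psi_0^\sharp(\id+\nu)$ is thus bijective, and defines an isomorphism of dg bimodules
$$P^![n]\cong P .$$

\medskip

\emph{Step 4: conclusion.} By Lemma \ref{lem-dict}(3) this isomorphism reads $F(\T^\vee[-n])\cong F(\T)$. Hence $\T$ is $n$-symmetric by Lemma \ref{lem-dict}(1). By Lemma \ref{lem-res}, $\Pi$ is homologically smooth and $\phi^\sharp=\mu\psi^\sharp$ is a quasi-isomorphism. The class $[\phi]\in HH_n(\Pi)$ is almost exact by Step 2 and Lemma \ref{lem-X}. So $\Pi$ is almost exact $n$-Calabi-Yau.
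\end{proof}

\begin{remark}
The terms $\eta_2,\eta_3,\dots$ serve only to make $[\phi]$ almost exact. For $\phi$ to be a cycle it is enough that $\p\eta_1+Bc=0$, since $\p\tau=-B\p\lambda=-Bc$. Thus $\T_n(A,\alpha)$ is $n$-symmetric, and its Koszul dual is $n$-Calabi-Yau, as soon as $B[\alpha^\dag]=0$ in $HH_{n-1}(A^\dag)$. The proof of symmetry in \cite{HLW19} also uses no more than this.
\end{remark}

\begin{thebibliography}{99}
\footnotesize

\bibitem{BT07} R. Berger and R. Taillefer, Poincar\'e-Birkhoff-Witt deformations of Calabi-Yau algebras, J. Noncommut. Geom. 1 (2007), 241--270.

\bibitem{BCL25} M. Booth, J. Chuang and A. Lazarev, Nonsmooth Calabi-Yau structures for algebras and coalgebras, arXiv:2502.12162.

\bibitem{CQ95} J. Cuntz and D. Quillen, Cyclic homology and nonsingularity, J. Amer. Math. Soc. 8 (1995), 373--442.

\bibitem{Gin06} V. Ginzburg, Calabi-Yau algebras, arXiv:math/0612139.

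\bibitem{Han20} Y. Han, Symmetry criteria for Hochschild extensions, arXiv:2012.15510.

\bibitem{HLW18} Y. Han, X. Liu and K. Wang, Hochschild (co)homologies of dg $K$-rings and their Koszul duals, arXiv:1810.05969.

\bibitem{HLW19} Y. Han, X. Liu and K. Wang, Exact Hochschild extensions and deformed Calabi-Yau completions, arXiv:1909.02200.

\bibitem{HR24} J. Holstein and M. Rivera, Koszul duality and Calabi-Yau structures, arXiv:2410.03604.

\bibitem{Ita19} T. Itagaki, Symmetric Hochschild extension algebras and normalized 2-cocycles, Arch. Math. 112 (2019), 249--259.

\bibitem{Kel11} B. Keller, Deformed Calabi-Yau completions, with an appendix by M. Van den Bergh, J. Reine Angew. Math. 654 (2011), 125--180.

\bibitem{Kel18} B. Keller, Erratum to ``Deformed Calabi-Yau completions'', arXiv:1809.01126.

\bibitem{KM21} T. Kinjo and N. Masuda, Global critical chart for local Calabi-Yau threefolds, arXiv:2112.10052.

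\bibitem{Lod98} J.-L. Loday, Cyclic homology, second edition, Grundlehren Math. Wiss. 301, Springer, Berlin, 1998.

\bibitem{OTY99} Y. Ohnuki, K. Takeda and K. Yamagata, Symmetric Hochschild extension algebras, Colloq. Math. 80 (1999), 155--174.

\bibitem{Seg08} E. Segal, The $A_\infty$ deformation theory of a point and the derived categories of local Calabi-Yaus, J. Algebra 320 (2008), 3232--3268.

\bibitem{VdB15} M. Van den Bergh, Calabi-Yau algebras and superpotentials, Selecta Math. (N.S.) 21 (2015), 555--603; arXiv:1008.0599.

\bibitem{Yeu16} W.-K. Yeung, Relative Calabi-Yau completions, arXiv:1612.06352.

\end{thebibliography}

\end{document}
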